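# Affine subspace concentration: a stronger inequality, all equality cases, and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the affine subspace concentration inequality for centered convex bodies by replacing the indicator function of the subspace with a larger function. We prove that equality holds, in the old and in the new inequality, exactly for joins. This settles the problem left open by Freyer–Henk–Kipp and Eller–Freyer. For $n\ge3$, a body with deficit $\varepsilon$ is within $O(\varepsilon^{1/n})$ of a join in homothetic distance and within $O(\varepsilon^{1/2})$ in volume. Neither exponent can be improved. The same proof improves the exponents $1/(5n)$ and $1/5$ of Böröczky and Henk for linear subspaces to $1/n$ and $1/2$.

## 1. Introduction

Throughout, $K\subset\mathbb R^n$ is a *centered* convex body, that is, its centroid is $0$. We write $K^\circ$ for its polar, $\|\cdot\|_K$ for its gauge and $h_K$ for its support function. Volume in the appropriate dimension is $|\cdot|$, and $B$ is the Euclidean unit ball.

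For almost every $x$, the gradient $a(x)=\nabla\|x\|_K$ exists. It is the outer normal at $x/\|x\|_K$, scaled to lie on $\partial K^\circ$. Let $\nu$ be the law of $a(X)$, where $X$ is uniform in $K$. This is the normalized cone-volume measure, transferred radially to $\partial K^\circ$. For a polytope $K=\{x:\langle a_i,x\rangle\le1\}$ with facets $F_i$,
$$\nu=\sum_i\frac{|\operatorname{conv}(0,F_i)|}{|K|}\,\delta_{a_i}.$$

### Known results

For a linear subspace $L$, Henk and Linke [HL] (polytopes) and Böröczky and Henk [BH1] (convex bodies) proved
$$\nu(L)\le\frac{\dim L}{n}.\tag{1}$$
Equality holds exactly when $K$ is an *$L$-sum*, meaning that $K=K_1+K_2$ for compact convex sets with $\dim K_1=\dim L$ and $K_2\subset L^\perp$. By [BH2], a deficit $\varepsilon$ in (1) puts $K$ within $O(\varepsilon^{1/(5n)})$ of an $L$-sum in homothetic distance, and within $O(\varepsilon^{1/5})$ in volume distance. Lai and Wang [LW] recently refined (1) in the case $\dim L=1$.

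For an affine subspace $A$, the affine subspace concentration inequality is
$$\nu(A)\le\frac{\dim A+1}{n+1}.\tag{2}$$
Wu [W] proved it, with its equality case, for smooth reflexive polytopes. Freyer, Henk and Kipp [FHK] proved it for all centered polytopes, and Eller and Freyer [EF] for all centered convex bodies.

These two papers characterize equality when $A$ is a point, or a supporting hyperplane of $K^\circ$ spanned by boundary points. The paper [FHK] also treats subspaces associated with faces of simple polytopes. Both leave the general equality case open, even for polytopes. We know of no later solution and of no stability theorem for (2).

### New results

For $a\in K^\circ$, define
$$\theta_A(a)=\sup\{\lambda\in[0,1]:\ a\in\lambda A+(1-\lambda)K^\circ\}.$$
This is a Borel function, and $\theta_A\ge\mathbf 1_A$. In Theorems 1–3, $A$ is an affine subspace of dimension $d\in\{0,\dots,n-1\}$.

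**Theorem 1.** $\displaystyle\int\theta_A\,d\nu\le\frac{d+1}{n+1}.$

Unlike (2), this also counts normals outside $A$. For example, if $K=B$ and $d\ge1$, then $\nu(A)=0$ while $\int\theta_A\,d\nu>0$.

Put $A^\diamond=\{x:\langle a,x\rangle=1\text{ for all }a\in A\}$. A convex body is an *$A$-join* if it equals $\operatorname{conv}(K_1\cup K_2)$ for compact convex sets with $\dim K_1\le d$ and $K_2\subset A^\diamond$. Full dimensionality then forces $\dim K_1=d$ and $\dim K_2=n-d-1$. Affine subspaces $A,A'$ are *complementary* if $\dim A+\dim A'=n-1$ and $\operatorname{aff}(A\cup A')=\mathbb R^n$.

**Theorem 2.** The following are equivalent.

1. Equality holds in Theorem 1.
2. Equality holds in (2).
3. $\nu(A\cup A')=1$ for some affine subspace $A'$ complementary to $A$.
4. $K$ is an $A$-join.

Thus Wu's full affine subspace concentration condition, including its equality clause, holds for every centered convex body.

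**Theorem 3.** For $n\ge3$ there are $c_n,\varepsilon_n>0$ with the following property. If $0<\varepsilon\le\varepsilon_n$ and
$$\int\theta_A\,d\nu\ge\frac{d+1-\varepsilon}{n+1},$$
then there is an $A$-join $K'$ with
$$(1-c_n\varepsilon^{1/n})K\subset K'\subset(1+c_n\varepsilon^{1/n})K,\qquad |K\triangle K'|\le c_n\sqrt\varepsilon\,|K|.$$
The exponent $1/n$ is optimal for every $d$. The exponent $1/2$ is optimal for every $d\le n-3$.

**Theorem 4.** Let $L$ be a linear subspace of dimension $k\in\{1,\dots,n-1\}$. Then $\int\theta_L\,d\nu\le k/n$, with equality exactly for $L$-sums. If $n\ge3$, $0<\varepsilon\le\varepsilon_n$ and $\int\theta_L\,d\nu\ge(k-\varepsilon)/n$, then there is an $L$-sum $K'$ with
$$K\subset K'\subset(1+c_n\varepsilon^{1/n})K,\qquad |K'\setminus K|\le c_n\sqrt\varepsilon\,|K|.$$
Both exponents are optimal for every $k$.

Since $\theta_A\ge\mathbf 1_A$, the stability estimates apply in particular when (1) or (2) is nearly tight. Under that stronger hypothesis, our examples still show that $1/2$ is optimal in the stated ranges, and that $1/n$ is optimal for (2) with $d=0$. We do not claim optimality in the remaining cases.

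### Tools and credit

We use the Prékopa–Leindler inequality and its consequence that marginals of log-concave functions are log-concave. For the stability estimates only, we also use the following theorem of Figalli, van Hintum and Tiba [FHT, Corollary 1.7].

**Theorem FHT.** Let $g,g'$ be probability densities on $\mathbb R^m$. Suppose that $H(\frac{z+z'}2)\ge\sqrt{g(z)g'(z')}$ for all $z,z'$, and that $\int H\le1+\delta$. Then $\int|g'(z+v)-g(z)|\,dz\le c_m\sqrt\delta$ for some $v\in\mathbb R^m$.

We replace the iterated pyramids of [FHK] by the exponential measure on the cone over $K$, a standard device (see for example [K]). Comparing the logarithm of the section function with its tangent at the centroid comes from [HL, BH1]. Interpolating sections over a simplex, and comparing sections on opposite sides of the origin, come from the equality proof in [BH1]. Lemma 6 is a first-order form of the classical transport proof of the Prékopa–Leindler inequality.

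## 2. The inequality

We treat the linear and affine problems together. Each gives a closed convex set $C\subset\mathbb R^N$, a linear functional $\ell$, and a subspace $E$ of codimension $k$ and dimension $m=N-k$.

**Linear model.** Take $N=n$, $C=K$, $\ell=0$, $E=L^\perp$ and $\theta=\theta_L$.

**Affine model.** Take $N=n+1$, $\theta=\theta_A$ and
$$\widehat K=\{(x,t):\|x\|_K\le t\},\qquad \ell(x,t)=t,\qquad b=(0,N),\qquad C=\widehat K-b.$$
Put $\zeta_a(x,t)=t-\langle a,x\rangle$ and $E=\bigcap_{a\in A}\ker\zeta_a$. Then $k=d+1$ and $E\cap\{t=1\}=A^\diamond\times\{1\}$. Moreover, $\zeta_a$ vanishes on $E$ if and only if $a\in A$.

In both models $1\le m\le n$. The measure $W=e^{-\ell}dx$ is finite on $C$, and its restriction to $C$ has barycenter $0$. In the affine model this holds because $K$ is centered and the height on $\widehat K$ has density $t^ne^{-t}/n!$, whose mean is $N$.

Fix a complement $E'$ of $E$. Write points as $y+z$ with $y\in E'$ and $z\in E$, and let $\pi_1,\pi_2$ be the corresponding projections. Normalize $dy$ so that $dx=dy\,dz$. Put
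$$C_y=\{z\in E:y+z\in C\},\qquad M=C_0,\qquad w=e^{-\ell(z)}dz\ \text{ on }E.$$
For nonempty convex $U,V\subset E$ and $0<\lambda<1$, the Prékopa–Leindler inequality gives
$$w(\lambda U+(1-\lambda)V)\ge w(U)^\lambda w(V)^{1-\lambda}.\tag{3}$$
Hence $y\mapsto\log w(C_y)$ is concave. Choose a supergradient $q$ at $0$, viewed as a linear functional, and define $D$ by
$$w(C_y)=w(M)\,e^{q(y)-D(y)}.\tag{4}$$
Then $D$ is convex, $D\ge0$ and $D(0)=0$. It is finite and continuous on $\operatorname{int}\pi_1C$.

Let $f(y)=e^{-\ell(y)}w(C_y)/W(C)$ be the marginal density. When $f(y)>0$, let $\mu_y$ be the normalized restriction of $w$ to $C_y$, and let $\bar z_y$ be its barycenter. Centering gives
$$\int y\,f(y)\,dy=0,\qquad\int\bar z_y\,f(y)\,dy=0.\tag{5}$$
Finally, put $J=\int Df\,dy\ge0$.

**Proposition 5.** In both models, $N\int\theta\,d\nu\le k-J$.

*Proof.* We show that for $0<s<1$,
$$(1-s)^{-m(1-s)}e^{sJ}\ \le\ \frac{W(C+sM)}{W(C)}\ \le\ \int e^{sN(1-\theta)}\,d\nu.\tag{6}$$
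Comparing first-order terms at $s=0$ then gives $m+J\le N\int(1-\theta)\,d\nu$, which is the claim.

*Lower bound.* By scaling and Jensen's inequality,
$$w\Big(\frac{C_y}{1-s}\Big)\ge(1-s)^{-m}\,w(C_y)\exp\Big(-\frac{s}{1-s}\,\ell(\bar z_y)\Big).$$
Apply (3) to $C_y+sM=(1-s)\frac{C_y}{1-s}+sM$ and use (4). This gives
$$\frac{w(C_y+sM)}{w(C_y)}\ge(1-s)^{-m(1-s)}\exp\big(s\,[D(y)-q(y)-\ell(\bar z_y)]\big).$$
The section of $C+sM$ over $y$ is $C_y+sM$. Integrating against $f$, and using Jensen's inequality and (5), proves the lower bound.

*Upper bound.* We have $\langle a(x),x\rangle=\|x\|_K$, and $a(x)$ is constant on rays. So polar coordinates give, for every Borel function $\psi$ on $K^\circ$,
$$|\{x:\langle a,x\rangle\le\psi(a)\text{ for all }a\in K^\circ\}|\le|K|\int\psi_+^n\,d\nu.\tag{7}$$
Suppose that $a=\lambda p+(1-\lambda)a'$, where $a'\in K^\circ$ and $p$ lies in $L$ or $A$, according to the model.

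In the linear model, $\langle a,\cdot\rangle\le1-\lambda$ on $M$. Hence $\langle a,\cdot\rangle\le1+s(1-\theta(a))\le e^{s(1-\theta(a))}$ on $K+sM$, and (7) gives the bound.

In the affine model, $\zeta_a=(1-\lambda)\zeta_{a'}\ge-(1-\lambda)N$ on $M$. Hence every $(x,t)\in\widehat K+sM$ satisfies $\langle a,x\rangle\le t+\sigma(a)$, where $\sigma=sN(1-\theta)$. Applying (7) at each height gives
$$W(\widehat K+sM)\le|K|\iint(t+\sigma(a))_+^n\,e^{-t}\,dt\,d\nu(a)=n!\,|K|\int e^{\sigma}d\nu.$$
Since $W(\widehat K)=n!\,|K|$, and translation by $b$ does not change the ratio in (6), the bound follows. ∎

This proves Theorem 1 and the inequality in Theorem 4.

## 3. Equality

Fix $y$ with $f(y)>0$ and a unit vector $u\in E$. Let $\varphi$ and $\psi$ be the log-concave densities of $\langle u,z\rangle$ under $\mu_0$ and $\mu_y$. Let $S=S_{y,u}$ be the increasing map that transports $\varphi$ to $\psi$. On the interior of the support of $\varphi$, it is $C^1$ and satisfies $\psi(S)S'=\varphi$. Put
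$$F(s)=s-1-\log s\ge0.$$

**Lemma 6.** $\int F(S')\,\varphi\,dt\le D(y)$.

*Proof.* Let $G(y,t)$ be the integral of $e^{-\ell(z)}$ over $C_y\cap\{\langle u,z\rangle=t\}$. This function is jointly log-concave. So for $0<\lambda<1$,
$$\begin{aligned}w(C_{\lambda y})&\ge\int G\big(\lambda y,(1-\lambda)t+\lambda S(t)\big)\,(1-\lambda+\lambda S')\,dt\\&\ge w(M)^{1-\lambda}w(C_y)^\lambda\int(S')^{-\lambda}(1-\lambda+\lambda S')\,\varphi\,dt.\end{aligned}$$
By (4), the last integral is at most $e^{\lambda D(y)}$. The functions $\lambda^{-1}[(S')^{-\lambda}(1-\lambda+\lambda S')-1]$ are nonnegative and tend to $F(S')$ as $\lambda\to0$. Fatou's lemma finishes the proof. ∎

**Lemma 7.** If $J=0$, then $C=\pi_1C+\pi_2C$ for a suitable complement of $E$.

*Proof.* By continuity, $D=0$ on $U=\operatorname{int}\pi_1C$. Let $y\in U$ and put $v(y)=\bar z_y-\bar z_0$. By Lemma 6, each $S_{y,u}$ is a translation. Comparing means shows that it is translation by $\langle u,v(y)\rangle$. Hence $h_{C_y}(u)=h_M(u)+\langle u,v(y)\rangle$ for all $u$, with infinite values allowed. Therefore $C_y=M+v(y)$, and (4) gives $\ell(v(y))=-q(y)$.

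For $y,y'\in U$ and $0<\lambda<1$, put
$$e=\lambda v(y)+(1-\lambda)v(y')-v(\lambda y+(1-\lambda)y').$$
Then $\ell(e)=0$, and convexity of $C$ gives $M+e\subset M$. If $e\ne0$, then $M$ contains infinitely many disjoint balls of the same positive $w$-measure, which is impossible.

So $v$ is the restriction of a linear map. Taking closures gives $C=\{y+v(y):y\in\overline U\}+M$. The graph of $v$ is the required complement. ∎

*Proof of Theorem 2.* For 3⇒2, add the inequalities (2) for $A$ and $A'$. Their right sides sum to $1$, so both are equalities. The implication 2⇒1 follows from Theorem 1 and $\theta_A\ge\mathbf 1_A$.

*1⇒4.* Proposition 5 gives $J=0$. By Lemma 7, $\widehat K=\pi_1\widehat K+\pi_2\widehat K$ for a suitable $E'$. Both summands contain $0$, so they equal $\widehat K\cap E'$ and $\widehat K\cap E$. Their sections at height $1$ exhibit $K$ as an $A$-join.

*4⇒3.* The cones over $K_1\times\{1\}$ and $K_2\times\{1\}$ sum to $\widehat K$. The second lies in $E$, and the first spans a complement $E'$ of $E$. In particular $\pi_i\widehat K\subset\widehat K$.

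Let $x\in\partial K$ have a unique normal $a\in\partial K^\circ$. The functionals $\zeta_a\circ\pi_1$ and $\zeta_a\circ\pi_2$ are nonnegative on $\widehat K$ and sum to $\zeta_a$. So both vanish at $(x,1)$, and by uniqueness both are multiples of $\zeta_a$. At least one is nonzero, so $\zeta_a$ vanishes on $E$ or on $E'$.

Thus $\nu(A\cup A')=1$, where $A'=\{a:\zeta_a|_{E'}=0\}$. The set $A'$ is nonempty because $\nu(A)<1$. Hence the functionals $\zeta_a$, $a\in A'$, span the annihilator of $E'$, just as those with $a\in A$ span the annihilator of $E$. These annihilators are complementary, and therefore so are $A$ and $A'$. ∎

In Theorem 4, equality likewise gives $J=0$, so $K$ is an $L$-sum by Lemma 7. Conversely, $L$-sums already give equality in (1).

## 4. Approximate splitting

From now on $n\ge3$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, and constants denoted by $c$, depend only on $n$. Under the stability hypothesis of Theorem 3 or 4, Proposition 5 gives $J\le\varepsilon$. We take $\varepsilon$ sufficiently small and put
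$$\eta=\varepsilon^{1/n}.$$

The statements are invariant under linear changes of coordinates. By the inclusion $-K\subset nK$ and John's theorem for $K\cap(-K)$, we may assume $B\subset K\subset n^{3/2}B$. Then in both models:

- $|\ell(x)|\le|x|$ for all $x$;
- $\ell\ge-N$ and $e^{-\ell(x)}\lesssim e^{-c|x|}$ on $C$;
- the compact set $C^\flat=C\cap\{\ell\le1\}$ contains $B$ and has diameter $O(1)$.

**Proposition 8.** There is a complement $E'$ of $E$ with $\|\pi_1\|,\|\pi_2\|\lesssim1$ such that $P=\pi_1C^\flat+\pi_2C^\flat$ satisfies
$$C^\flat\subset P\subset(1+c\eta)C,\qquad|P\setminus C|\lesssim\sqrt\varepsilon.$$

In the linear model $C^\flat=K$, so this proves the estimates of Theorem 4 with $K'=P$.

*Proof.* **Step 1: choice of the complement.** Start with $E'=E^\perp$. For $|y|\le1/2$ we have $w(C_y)\asymp1$ and $f(y)\asymp1$. By (4), this gives $\|q\|\lesssim1$. A convex function is at most its average over a ball centered at the given point, so
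$$D(y)\lesssim\varepsilon\qquad(|y|\le1/4).\tag{8}$$

Let $\Sigma\subset E^\perp$ be a regular simplex centered at $0$, with vertices $y_0,\dots,y_k$ of norm $1/4$. Let $g_y$ be the density of $\mu_y$. Theorem FHT applies to $g_0$, $g_{y_i}$ and $H=e^{D(y_i)/2}g_{y_i/2}$. It gives $v_i\in E$ with
$$\int|g_{y_i}(z+v_i)-g_0(z)|\,dz\lesssim\sqrt\varepsilon.$$
Since $g_0\gtrsim1$ on the unit ball and $g_{y_i}(z)\lesssim e^{-c|z|}$, we have $|v_i|\lesssim1$.

Put $Z=M\cap\bigcap_i(C_{y_i}-v_i)$. Then $\mu_0(Z)$ and all $\mu_{y_i}(Z+v_i)$ are at least $1-O(\sqrt\varepsilon)$. Write $v_i=\bar v+Ry_i$, where $\bar v$ is the mean of the $v_i$ and $R$ is linear. Then $\|R\|\lesssim1$. For $M_*=Z+\bar v$, (4), (8) and $\sum y_i=0$ give
$$w(M_*)=\prod_iw(Z+v_i)^{1/(k+1)}\ge(1-O(\sqrt\varepsilon))\,w(M).\tag{9}$$
By convexity, $y+Ry+M_*\subset C$ for all $y\in\Sigma$.

Now replace $E'$ and $\Sigma$ by their images under $y\mapsto y+Ry$. This translates the sections, leaves $f$ and $D$ unchanged, and adds a functional of norm $O(1)$ to $q$. The new projections have norm $O(1)$, and
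$$M_*\subset C_y,\qquad D(y)\lesssim\varepsilon\qquad(y\in\Sigma).\tag{10}$$

Put $\Omega=\pi_1C^\flat\supset\Sigma$ and $\Lambda=\pi_2C^\flat$, so that $P=\Omega+\Lambda\supset C^\flat$. Choose $\rho,\kappa\asymp1$ with $\Omega,\Lambda\subset\rho B$ and $-\kappa\Omega\subset\Sigma$. Set $\lambda=\kappa/(1+\kappa)$. Convexity gives
$$\lambda C_y+(1-\lambda)C_{-\kappa y}\subset M\qquad(y\in\Omega).\tag{11}$$

**Step 2: an unweighted bound for $D$.** We claim that
$$\int_\Omega\min(D,1)\,dy\lesssim\varepsilon.\tag{12}$$
On $\Omega$ we have $f\asymp e^{-D}$, so $\int_\Omega De^{-D}\lesssim\varepsilon$. This handles the set $\{D\le1\}$.

Fix $y\in\partial\Omega$ and choose $z\in C_y\cap\Lambda$. The function $s\mapsto D(sy)$ is continuous and nondecreasing on $[0,1)$. Suppose it equals $1$ at some $s_0<1$. For $s=(1-\gamma)s_0+\gamma$ with $0\le\gamma\le1/2$, we have
$$C_{sy}\supset(1-\gamma)C_{s_0y}+\gamma z.$$
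Since $|z|\le\rho$ and $\ell\ge-N-\rho$ on $C_{s_0y}$, a change of variables gives $w(C_{sy})\gtrsim w(C_{s_0y})$. Thus $1\le D(sy)\lesssim1$ on $[s_0,(1+s_0)/2]$. Consequently
$$\int_{s_0}^1s^{k-1}ds\le2^k\int_{s_0}^{(1+s_0)/2}s^{k-1}ds\lesssim\int_0^1D(sy)e^{-D(sy)}s^{k-1}ds.$$
Integrating in polar coordinates gives $|\Omega\cap\{D>1\}|\lesssim\varepsilon$, which proves (12).

**Step 3: the volume estimate.** The set $M^*=\bigcup_{y\in\Omega}C_y$ is convex and contains $\Lambda$. By (10) and (11), $\lambda M^*+(1-\lambda)M_*\subset M$. So (3) and (9) give
$$w(M^*)\le(1+O(\sqrt\varepsilon))\,w(M).$$
For $y\in\Sigma$, both $C_y$ and $M$ lie between $M_*$ and $M^*$. Hence
$$\|\mu_y-\mu_0\|_{\rm TV}\lesssim\sqrt\varepsilon\qquad(y\in\Sigma).\tag{13}$$
By (4), (9) and (10), $q\ge-O(\sqrt\varepsilon)$ on $\Sigma$, so $\|q\|\lesssim\sqrt\varepsilon$. Therefore, for every $y\in\Omega$,
$$|\Lambda\setminus C_y|\lesssim w(M^*)-w(C_y)\lesssim\sqrt\varepsilon+\min(D(y),1).$$
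Integrating and using (12) gives $|P\setminus C|\lesssim\sqrt\varepsilon$.

This volume bound alone would lose at least a factor of two in the homothetic exponent. The remaining steps show that a half-space missing a slight dilate of $C$ cuts only volume $O(\varepsilon)$ from $P$.

**Step 4: displacement of the transport maps.** Put $M^\flat=M\cap\rho B$. Fix a unit vector $u\in E$, and let $h=h_{M^\flat}(u)\in[1,\rho]$. The set $M^\flat$ contains the convex hull of the unit ball of $E$ and a point with $\langle u,z\rangle=h$. Since $m\le n$, it follows that
$$\varphi(t)\gtrsim(h-t)^{n-1}\quad(0\le t<h),\qquad\varphi(t)\gtrsim1\quad(|t|\le1/2).$$

Let $y\in\Sigma$ and $S=S_{y,u}$. By (13), $|\int_0^{S(0)}\varphi|\lesssim\sqrt\varepsilon$, so $|S(0)|\lesssim\sqrt\varepsilon\le\eta$. Now use the elementary bound $|s-1|\lesssim\sqrt{F(s)}+F(s)$, together with Lemma 6, (10) and Cauchy–Schwarz:
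$$\int_0^{h-\eta}|S'-1|\,dt\lesssim\Big(\varepsilon\int_0^{h-\eta}(h-t)^{1-n}dt\Big)^{1/2}+\varepsilon\eta^{1-n}\lesssim\eta.$$
The last inequality uses $n\ge3$. So there is a constant $c_1$ such that
$$|S_{y,u}(t)-t|\le\kappa c_1\eta\qquad(y\in\Sigma,\ 0\le t\le h-\eta).\tag{14}$$
In particular $h_{C_y}(u)\ge S(h-\eta)\ge(1-c\eta)h$ for every $u$. Hence $(1-c\eta)M^\flat\subset C_y$ for $y\in\Sigma$.

Take $z\in\Lambda$, so that $z\in C_y$ for some $y\in\Omega$. Let $s\in[0,1]$ be maximal with $sz\in M$. Then $(1-c\eta)sz\in C_{-\kappa y}$. By (11) and maximality,
$$\lambda+(1-\lambda)(1-c\eta)s\le s,$$
so $1-s\lesssim\eta$. We conclude that
$$(1-O(\eta))P\subset\Omega+M^\flat.\tag{15}$$

**Step 5: caps have small volume.** We claim that for $y\in\operatorname{int}\Omega$ and every unit vector $u\in E$,
$$\big|\{z\in M^\flat:\langle u,z\rangle>h_{C_y}(u)+(c_1+1)\eta\}\big|\lesssim\min(D(y),1)+\varepsilon.\tag{16}$$
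Assume that this set is nonempty. Then $t=\max\{0,h_{C_y}(u)+c_1\eta\}$ lies in $[0,h-\eta]$. Put $\beta=\mu_0(\langle u,z\rangle>t)<1$ and $S=S_{-\kappa y,u}$.

By (14), $\lambda h_{C_y}(u)+(1-\lambda)S(t)\le t$. So (11) gives
$$\lambda C_y+(1-\lambda)\big(C_{-\kappa y}\cap\{\langle u,z\rangle\le S(t)\}\big)\subset M\cap\{\langle u,z\rangle\le t\}.$$
Apply (3) and (4). The terms involving $q$ cancel, and we obtain
$$(1-\beta)^{1-\lambda}e^{-\lambda D(y)-(1-\lambda)D(-\kappa y)}\le1-\beta.$$
Hence
$$\beta\le-\log(1-\beta)\le D(y)+D(-\kappa y)/\kappa\le D(y)+O(\varepsilon).$$
If $t>0$, the set in (16) lies in $M^\flat\cap\{\langle u,z\rangle>t\}$, so its volume is $O(\beta)$. If $t=0$, then $\beta\gtrsim1$ and the same bound holds. This proves (16).

Now let $\xi$ be a linear functional with $\xi\le1$ on $C$. Since $B\subset C$, we have $\|\xi\|\le1$. If $\xi|_E=0$, then $\xi\le1$ on $P$. Otherwise, the sections of
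$$\{x\in\Omega+M^\flat:\xi(x)>1+(c_1+1)\eta\}$$
lie in the sets (16), with $u$ the direction of $\xi|_E$. In either case, (12) and (15) give a constant $c_2$ with
$$|\{x\in P:\xi(x)>1+c_2\eta\}|\lesssim\varepsilon.\tag{17}$$

**Step 6: the inclusion.** The set $C$ is the intersection of the half-spaces $\{\xi\le1\}$, where $a$ ranges over $\partial K^\circ$ and $\xi=\langle a,\cdot\rangle$ in the linear model, $\xi=-\zeta_a/N$ in the affine model.

Fix such a $\xi$, and choose $v\in K$ with $\langle a,v\rangle=1$. In the linear model put $I=\{v\}$. In the affine model put $I=[0,(v,1)]-b$, a segment of length at least $1$. In both cases $I\subset P$ and $\xi=1$ on $I$.

Let $\max_P\xi=\xi(x_0)=1+\delta$, and put $\gamma=\delta/(4+8\rho)\le1/4$. Since $|\xi|\le2\rho$ on $P$, we have $\xi\ge1+\delta/4$ on the set
$$\tfrac12x_0+(\tfrac12-\gamma)I+\gamma P\subset P.$$
Because $B\subset P$, this set has volume $\gtrsim\delta^n$ in both models. In the affine model, the segment $I$ supplies the extra dimension. By (17), either $\delta\le4c_2\eta$ or $\delta^n\lesssim\varepsilon$. Hence $\delta\lesssim\eta$, and $P\subset(1+c\eta)C$. ∎

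## 5. From the direct sum to a join

We now prove the estimates of Theorem 3. Identify $\mathbb R^n$ with the hyperplane $\{t=1\}$. Put
$$\widehat K^\flat=\widehat K\cap\{t\le N+1\},\qquad P_i=\pi_i\widehat K^\flat,\qquad\widehat P=P_1+P_2=P+b.$$
Each $P_i$ contains $0$, has diameter $O(1)$ and has volume $\asymp1$. Proposition 8 says that
$$\widehat K^\flat\subset\widehat P\subset\widehat K-c\eta b,\qquad|\widehat P\setminus\widehat K|\lesssim\sqrt\varepsilon.\tag{18}$$
Define
$$K_i=P_i\cap\{t=1\},\qquad K'=\operatorname{conv}(K_1\cup K_2),\qquad\Gamma_i=\{0\}\cup\mathbb R_+K_i.$$
Then $\dim K_1\le d$ and $K_2\subset A^\diamond$, and the cone over $K'$ is $\Gamma_1+\Gamma_2$.

**Outer estimates.** The convex set $\widehat P$ contains $0$ and $K'$. So (18) gives $K'\subset(1+O(\eta))K$. The pyramid over $K'\setminus K$ with apex $0$ lies, apart from its apex, in $\widehat P\setminus\widehat K$. Hence $|K'\setminus K|\lesssim\sqrt\varepsilon$.

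**Inner inclusion.** Let $y\in P_1$. By (18), $x=y+c\eta b\in\widehat K$. Moreover $\pi_1x=y+O(\eta)$ and $|\ell(\pi_2x)|\le c'\eta$ for a constant $c'$.

If $\ell(x)\le2c'\eta$, then $|y|\lesssim\eta$. Otherwise $s=\ell(\pi_1x)\ge\ell(x)/2$, so $x/s\in\widehat K^\flat$ and $\pi_1x/s\in K_1$. In both cases $y$ is within $O(\eta)$ of $\Gamma_1$. The same argument applies to $P_2$ and $\Gamma_2$.

So every point of $K\subset\widehat P$ is within $O(\eta)$ of the cone over $K'$. Rescaling to height $1$ gives $K\subset K'+O(\eta)K$. Comparing support functions gives $(1-O(\eta))K\subset K'$. In particular, $K'$ has interior points and is an $A$-join.

**Inner volume estimate.** Put $U=P_1\setminus\Gamma_1$ and $U'=U\setminus\frac12U$. Since $\frac12U\subset U$, we have $|U'|\ge|U|/2$.

Let $y\in U'$. Then $\ell(y)<1$, since otherwise $y/\ell(y)\in K_1$. Also $2y\notin P_1$, since $2y$ lies in neither $U$ nor $\Gamma_1$. If $z\in P_2$ and $\ell(z)\le1$, then $y+z\notin\widehat K$. Indeed, otherwise $2(y+z)\in\widehat K^\flat$, which would give $2y\in P_1$. Thus
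$$U'+(P_2\cap\{\ell\le1\})\subset\widehat P\setminus\widehat K.$$
The second summand contains a fixed positive multiple of $P_2$, so its volume is $\gtrsim1$. By (18), $|P_1\setminus\Gamma_1|\lesssim\sqrt\varepsilon$. In the same way, $|P_2\setminus\Gamma_2|\lesssim\sqrt\varepsilon$.

Therefore $|\widehat P\setminus(\Gamma_1+\Gamma_2)|\lesssim\sqrt\varepsilon$. This set contains the pyramid over $K\setminus K'$, apart from its apex. So $|K\setminus K'|\lesssim\sqrt\varepsilon$. ∎

## 6. Optimality of the exponents

In each example $\delta\to0$, and polarity and $\nu$ are taken with respect to the centroid $o$.

**(a) Exponent $1/n$ in Theorem 3.** Take a simplex with vertices $e_0,\dots,e_n$ and barycentric coordinates $x_0,\dots,x_n$. Let $K$ be its intersection with $\{x_0\le1-\delta\}$. The volume and the centroid change by $O(\delta^n)$.

Identify $a$ with the affine function $1-\langle a,\cdot-o\rangle$. Let $A$ be spanned by the normals of the facets $x_0=0,\dots,x_d=0$. Up to errors $O(\delta^n)$, the measure $(n+1)\nu$ gives mass $1$ to the facet $x_0=0$, mass $1-\delta^{n-1}$ to each other old facet, and mass $n\delta^{n-1}$ to the new facet.

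The new facet is defined by the function
$$\big[(1-\delta)(x_1+\dots+x_d)-\delta x_0\big]+(1-\delta)(x_{d+1}+\dots+x_n).$$
The bracket lies in the span of $x_0,\dots,x_d$, and the other term is nonnegative on $K$. Evaluating at $o$ shows that $\theta_A\ge d/n-O(\delta)$ at the new normal. Hence
$$(n+1)\int\theta_A\,d\nu\ge d+1-O(\delta^n).$$
For $d=0$, the same bound holds for $(n+1)\nu(A)$.

Let $K'$ be an $A$-join at small Hausdorff distance $\gamma$ from $K$. The tangent cones at the vertices of $K$ do not depend on $\delta$. So each vertex is within $O(\gamma)$ of an extreme point of $K'$, and hence of $K_1\cup K_2$.

Put $v_i=(1-\delta)e_0+\delta e_i$. The vertices $e_1,\dots,e_d,v_1,v_n$ have distance $\gtrsim1$ from $A^\diamond=\{x_0=\dots=x_d=0\}$. So they are all within $O(\gamma)$ of the $d$-dimensional set $K_1$. But they span a $(d+1)$-simplex of volume $\asymp\delta$. Therefore $\gamma\gtrsim\delta$.

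**(b) Exponent $1/2$ in Theorem 3.** Let $d\le n-3$. Consider the cone in $\mathbb R^{n+1}$ given by
$$y,x_1,\dots,x_{n-3}\ge0,\qquad|z_1|\le z_3+\delta y,\qquad|z_2|\le z_3-\delta y.$$
Let $\ell=y+z_3+\sum x_i$, and let $K$ be the section $\ell=1$. Under the normalized measure $e^{-\ell}dx$, each $x_i$ is a standard exponential variable, and $y$ has density proportional to $(1+\delta y)e^{-(1+\delta)y}$.

If a nonnegative linear functional defines a facet, then the $(n+1)\nu$-mass of that facet equals the mean of the functional times its density at $0$. This follows from the pyramid formula, since $\mathbb E\ell=n+1$ and $\mathbb E\ell^{-1}=1/n$. So if $A$ is spanned by the normals of $y=0,x_1=0,\dots,x_d=0$, then
$$(n+1)\nu(A)=d+1-\frac{\delta^2}{(1+2\delta)^2}.$$

Compare the conditional measures on the sections parallel to $E$ at $y$ and at $y+1$. After any translation $\tau$, the four facets involving the $z_i$ are displaced by $\delta+\tau_3\pm\tau_1$ and $-\delta+\tau_3\pm\tau_2$. One of these numbers has absolute value at least $\delta$. So one of the two measures gives mass $\gtrsim\delta$ to a slab that the other misses.

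For the cone over an $A$-join $K'$, all these conditional measures are translates of one another. Integrating over $(y,x_1,\dots,x_d)\in[0,1]^{d+1}$ shows that the normalized exponential measures on the two cones have total variation distance $\gtrsim\delta$. Hence $|K\triangle K'|\gtrsim\delta$.

**(c) Exponent $1/n$ in Theorem 4.** Let $K=[-1,1]^n\cap\{\sum x_i\le n-\delta\}$, and let $L$ be spanned by the first $k$ coordinate axes. Up to errors $O(\delta^n)$, each facet $x_i=1$ loses the same $\nu$-mass $\sigma\asymp\delta^{n-1}$, and the new facet has mass $n\sigma$. At the new normal, $\theta_L\ge k/n-O(\delta)$. So $\int\theta_L\,d\nu\ge k/n-O(\delta^n)$.

Any translate of an $L$-sum has the form $\{(y,Ry+z):y\in\Omega,\ z\in\Lambda\}$ with $R$ linear. Suppose it has small Hausdorff distance $\gamma$ from $K$. Then $\Omega$ and $\Lambda$ are within $O(\gamma)$ of $[-1,1]^k$ and $[-1,1]^{n-k}$. This forces $|Ry|\lesssim\gamma$ on $\Omega$. The sum therefore contains a point within $O(\gamma)$ of $(1,\dots,1)$, so $\gamma\gtrsim\delta$.

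**(d) Exponent $1/2$ in Theorem 4.** Let
$$K=\{(y,z):|y|\le1,\ |z|\le1+\delta y\}\times[-1,1]^{n-2}.$$
Let $L$ be spanned by the $y$-axis and $k-1$ axes of the cube. The centroid has $y=\delta/3$, which gives $n\nu(L)=k-\delta^2/3$. The sections of $K$ parallel to $L^\perp$ have volume proportional to $1+\delta y$. The nonempty sections of an $L$-sum $K'$ all have the same volume. Hence $|K\triangle K'|\gtrsim\delta$.

This completes the proofs of Theorems 3 and 4. ∎
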